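\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\conv}{\operatorname{conv}}
\title[The Caffarelli--Lin constant]{The Caffarelli--Lin constant to within one half of one percent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Caffarelli and Lin conjectured that the least sum of the first Dirichlet
eigenvalues of $N$ disjoint cells in a planar domain of unit area is
asymptotic to $c_6N^2$, where $c_6=18.590\ldots$ is the eigenvalue of the
regular hexagon of unit area. The Faber--Krahn inequality gives the lower
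bound $18.168\ldots$ for the constant. We prove the lower bound $18.5$ for
cells of arbitrary shape, size and topology. This determines the first three
digits of the constant but does not settle the conjecture. The bound holds for
every $N$ in convex polygons with at most six sides, and for all power means
of order at least $-1/2$. The proof compares the area of a subset of each cell
with the perimeter of its convex hull. After flattening the secondary peaks of
the ground state, we reduce this comparison to explicit inequalities in two
variables.
\end{abstract}
\maketitle

\section{Introduction}

Divide a planar domain $\Omega$ into $N$ cells so that the sum of their first
Dirichlet eigenvalues is as small as possible. Caffarelli and Lin \cite{CL}
conjectured that regular hexagons are asymptotically optimal as $N\to\infty$;
the question is also attributed to van den Berg \cite{BH}. For smooth bounded
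$\Omega$, Geng and Lin \cite{GL} showed that the minimum is asymptotic to
$C_{\rm CL}N^2/|\Omega|$ with a universal constant $C_{\rm CL}$. The
Faber--Krahn inequality and the hexagonal tiling give
\[
 18.168\ldots=\pi j_{0,1}^2\le C_{\rm CL}\le c_6=18.590\ldots,
\]
where $j_{0,1}$ is the first positive zero of the Bessel function $J_0$ and
$c_6$ is the first eigenvalue of the regular hexagon of unit area. The
conjecture states that $C_{\rm CL}=c_6$.

For a nonempty open set $D\subset\mathbb R^2$, let $\lambda_1(D)$ be the
infimum of $\int|\nabla u|^2/\int u^2$ over nonzero $u\in H_0^1(D)$. For cells
$D_1,\dots,D_N$ we write
\[
 \mathcal M_p=\Big(\frac1N\sum_{i=1}^N\lambda_1(D_i)^p\Big)^{1/p}.
\]
As usual, $\mathcal M_0$ is the geometric mean and $\mathcal M_\infty$ is the
maximum.

\begin{theorem}\label{th:main}
Let $Q$ be an open convex polygon with at most six sides. Let $\Omega$ be
obtained from $Q$ by removing $k\ge0$ closed convex polygons that lie in
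$\overline Q$ and have disjoint interiors. If $D_1,\dots,D_N$ are pairwise
disjoint nonempty open subsets of $\Omega$, then
\begin{equation}\label{eq:main}
 |\Omega|\,\mathcal M_p\ge18.5\,N-\frac k2\qquad(-\tfrac12\le p\le\infty).
\end{equation}
In particular, $\sum_i\lambda_1(D_i)\ge18.5\,N^2/|Q|$ for all disjoint cells
in $Q$.
\end{theorem}

It follows that $18.5\le C_{\rm CL}\le18.591$ (Corollary~\ref{th:asym}). Thus
no partition improves asymptotically on the honeycomb by as much as one half
of one percent. We do not prove the equality $C_{\rm CL}=c_6$.

For unrestricted cells, Bourgain \cite{Bo} and Steinerberger \cite{St} improved
the disk bound by small universal amounts, and Steinerberger's result applies
to the sum. For convex cells, Bucur, Fragal\`a, Velichkov and Verzini
\cite{BFVV} reduced the conjecture to inequalities for polygons. Wang \cite{Wa}
and Li \cite{Li} proved the polygonal Faber--Krahn inequality. Li deduced the
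sharp constant for convex cells, and for polygonal cells with $o(N)$ bends in
total.

The closest work is that of Zhang \cite{Zh}, who proves, with computer
assistance, the sharp hexagonal bound for $\mathcal M_\infty$ and unrestricted
cells. His argument starts by shrinking the cells until they have a common
eigenvalue, a step that is not available for the sum. We take two ideas from
\cite{Zh}. The first is to compare the convex hulls of subsets of the cells
with polygons, at a variable price $q$ per unit area and with a charge per
side. The second is to generate these subsets by fronts that move through the
level sets of the ground state. We use neither Zhang's single-cell inequality
nor the polygonal Faber--Krahn inequality.

Our proof has three parts. Proposition~\ref{th:pack} is a packing inequality
that involves each set only through its area and the perimeter of its hull,
with a quadratic penalty for unequal sizes. Proposition~\ref{th:level} gives an
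energy inequality along any admissible monotone curve in a plane whose
coordinates are the level and a squared amplitude. Its proof replaces the
ground state by a function with connected superlevel sets, and the eigenvalue
equation shows that nothing is lost in this replacement.
Proposition~\ref{th:cal} supplies an explicit potential that selects the curve
and evaluates the result. The last two combine to give the estimate for one
cell, Proposition~\ref{th:cell}.

Throughout, $\A(U)=|U|/\pi$, and $\varrho(U)$ is the perimeter of $\conv U$
divided by $2\pi$. Put $e_n=\frac n\pi\tan\frac\pi n-1$, so that
$e_6=0.1026577\ldots$. For $0\le q<1$ and $h\ge0$ define
\begin{equation}\label{eq:def}
 \kappa=\frac{1-q}{1+e_6q},\qquad H_*=2.314\,(1+e_6q),\qquad
 \Psi_{q,h}(r)=\kappa\big[r^2+0.21\,q\,(r-h)^2\big].
\end{equation}
For a bounded open set $D$, let
\[
 F_D(q,h)=\sup_U\big[\A(U)-\Psi_{q,h}(\varrho(U))\big]_+,
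\]
where $U$ runs over the nonempty connected open subsets of $D$. This function
is lower semicontinuous in $(q,h)$. Terminating decimals are exact.

\subsection{Proof of the main theorem}

Power means increase with $p$, so we take $p=-1/2$. By approximation from
inside, we may assume that each $D_i$ is smooth and connected. Write
$\lambda_i=\lambda_1(D_i)$ and $s=N^{-1}\sum_i\lambda_i^{-1/2}$.

Apply Proposition~\ref{th:cell} to $\sqrt{\lambda_i}\,D_i$ with
$\sigma=s\sqrt{\lambda_i}$, and scale back. This gives
\[
 0.22\,\A(D_i)+\int_0^{0.89}F_{D_i}(q,sH_*)\,dq
 \ge3.628\,\big(2s\lambda_i^{-1/2}-s^2\big).
\]
Sum over $i$, using $\sum_i\A(D_i)\le\A(\Omega)$ and
Proposition~\ref{th:pack}. Since
\begin{equation}\label{eq:int}
 0.22+\int_0^{0.89}q\,dq=0.61605,\qquad
 \int_0^{0.89}q\kappa H_*^2\,dq<0.906,
\end{equation}
we obtain
\[
 0.61605\,\A(\Omega)+0.105\cdot0.906\,ks^2\ge3.628\,Ns^2 .
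\]
Multiply by $\pi/(0.61605\,s^2)$. The coefficient of $N$ becomes
$18.501\ldots$, that of $k$ is less than $1/2$, and $s^{-2}=\mathcal M_{-1/2}$.
This proves \eqref{eq:main}.\qed

\section{A packing inequality for convex hulls}

\begin{proposition}\label{th:pack}
Let $\Omega$, $k$ and $D_1,\dots,D_N$ be as in Theorem~\ref{th:main}. For
$0\le q<1$ and $h\ge0$,
\[
 \sum_iF_{D_i}(q,h)\le q\,\A(\Omega)+0.105\,k\,q\kappa h^2 .
\]
\end{proposition}

We follow the scheme of \cite[\S\S1.4--1.5]{Zh}. We use one classical theorem
of L.~Fejes T\'oth \cite{FT}; see also \cite[Chapter 3]{PA}. \emph{If $l$ convex
bodies with disjoint interiors lie in a convex polygon with at most six sides,
then they can be enclosed in $l$ convex polygons that lie in the same
container, have disjoint interiors, and have at most $6l$ sides in total.}

\subsection{Separation of the hulls}

The next lemma is derived in \cite[\S1.4]{Zh} from results of Heppes. We give a
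direct proof.

\begin{lemma}\label{th:sep}
Let $U_1,\dots,U_l$ be pairwise disjoint bounded connected open sets, and let
$\varepsilon>0$. There are pairwise disjoint compact convex sets
$K_j\subset\conv U_j$, possibly empty, with
$\sum_j|K_j|\ge\sum_j|U_j|-\varepsilon$.
\end{lemma}

\begin{proof}
Call a finite union of points, closed segments and closed triangles a polygonal
set. Choose connected polygonal sets $X_j\subset U_j$ of almost full area. We
describe an operation that makes one nonconvex set $X_i$ convex and keeps the
convex ones convex. The sets remain disjoint, polygonal, and connected or
empty. Each stays in an arbitrarily small neighborhood of its previous hull,
and the total area decreases arbitrarily little. Since $\conv U_j$ is open, at
most $l$ such operations prove the lemma.

Let $K=\conv X_i$. By the Jordan curve theorem, two disjoint connected
polygonal subsets of $K$ cannot contain interlacing pairs of points of
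$\partial K$. All vertices of $K$ lie in $X_i$. Hence, for $j\ne i$, each
component $C$ of $X_j\cap K$ meets $\partial K$ in finitely many intervals of a
single open side, or not at all. Call the segments between consecutive
intervals the gaps of $C$. Gaps of different components are disjoint or
strictly nested.

Replace $X_i$ by a slightly smaller copy of $K$ in the interior of $K$. For
$j\ne i$, remove the interior of $K$ from $X_j$. Then bridge each gap by the
two legs of an isosceles triangle in $K$ having that gap as its base. Use the
same small base angle for all bridges. Bridges belonging to different
components are then disjoint and miss the new $X_i$. Each $X_j$ remains
connected or becomes empty, and stays close to its old hull.

A convex $X_j$ has no gaps. If it misses $\partial K$, it is unchanged or
removed. Otherwise it meets just one side of $K$, and it is replaced by its
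intersection with the closed outer half-plane of that side. It therefore stays
convex.
\end{proof}

\subsection{A convex body inside a polygon}

The following is inequality (1.10) of \cite{Zh}, whose short proof we recall.

\begin{lemma}\label{th:wet}
If a convex body $K$ lies in a convex $n$-gon $P$ and $0\le q<1$, then
\[
 \A(K)-q\A(P)\le\kappa_n\varrho(K)^2,\qquad \kappa_n=\frac{1-q}{1+e_nq}.
\]
\end{lemma}

\begin{proof}
For $f,g\in H^1(\mathbb R/2\pi\mathbb Z)$, let $\bar f$ be the mean of $f$ and
$S(f,g)$ the mean of $fg-f'g'$. Write $S(f)=S(f,f)$. Let $If$ agree with $f$ at
the normals of $P$ and solve $y''+y=0$ between them. Consecutive normals differ
by less than $\pi$, so $S(If,g-Ig)=0$ and $S(g-Ig)\le0$. By Wirtinger's
inequality, the quadratic form
\[
 B(g)=S(g)-qS(Ig)=(1-q)S(g)+qS(g-Ig)
\]
is nonpositive when $\bar g=0$.

The function $z=1+\frac q{1-q}I1$ satisfies $B(g,z)=\bar g$ for all $g$. Taking
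$g=f-\bar fz/\bar z$ gives $B(f)\le\bar f^{\,2}/\bar z$. If the angles between
consecutive normals are $2b_i$, the mean of $I1$ is
$\pi^{-1}\sum\tan b_i\ge1+e_n$. Hence $\bar z\ge1/\kappa_n$.

Now let $f$ be the support function of $K$. Then $\bar f=\varrho(K)$ and
$S(f)=\A(K)$. The function $If$ is the support function of the polygon
circumscribed about $K$ with the normals of $P$, so $S(If)\le\A(P)$.
\end{proof}

\subsection{The charge for sides}

\begin{proof}[Proof of Proposition~\ref{th:pack}]
We claim that, for all $n\ge3$,
\[
 \kappa_n-\kappa=q\kappa\,\frac{e_6-e_n}{1+e_nq}
 \le0.21\,q\kappa\Big(1-\frac6n\Big).
\]
For $n=7$ this follows from $e_6-e_7<0.03$. Convexity of $e_n$ as a function of
$1/n$ then gives it for $n>7$. For $n=3,4,5$, the numbers $(e_n-e_6)/(1+e_n)$
exceed $0.33$, $0.13$ and $0.046$, while $0.21$, $0.105$ and $0.042$ suffice.
With $c=0.035\,q\kappa h^2$ we deduce
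\begin{equation}\label{eq:charge}
 \kappa_nr^2-c(n-6)\le\kappa r^2
 +0.21\,q\kappa\Big(r^2+h^2-\frac{6r^2}n-\frac{nh^2}6\Big)\le\Psi_{q,h}(r).
\end{equation}

Choose connected open sets $U_i\subset D_i$ for some of the indices. Let
$S_1,\dots,S_k$ be the interiors of the removed polygons. Apply
Lemma~\ref{th:sep} to all these sets, discard the resulting sets of zero area,
and apply Fejes T\'oth's theorem in $\overline Q$.

Let $K$ be one of the bodies and $P$ its enclosing $n$-gon. The quantity
$\A(K)-q\A(P)-c(n-6)$ is at most $\Psi_{q,h}(\varrho(U_i))$ if $K$ comes from
$U_i$, by Lemma~\ref{th:wet} and \eqref{eq:charge}. It is at most
$(1-q)\A(S_j)+3c$ if $K$ comes from $S_j$. These bounds are nonnegative, so
they may also be included for the discarded sets. Summing and letting
$\varepsilon\to0$, we get
\[
 \sum_i\A(U_i)\le q\Big(\A(Q)-\sum_j\A(S_j)\Big)
 +\sum_i\Psi_{q,h}(\varrho(U_i))+3ck .
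\]
Now take the supremum over the choices of the $U_i$.
\end{proof}

\section{Level sets of the ground state}

For $0\le t<\sqrt w$ put $\beta=\beta(t,w)=\arcsin(t/\sqrt w)$. This is the
distance over which a plane wave with eigenvalue one and amplitude $\sqrt w$
falls from height $t$ to zero. For $0<r<j_{0,1}$ put
\[
 \mu(r)=\frac{2J_1(r)}{rJ_0(r)}=\sum_{n\ge1}\frac4{j_{0,n}^2-r^2}.
\]
This function is increasing and greater than one.

\begin{proposition}\label{th:level}
Fix $0<r_0<j_{0,1}$ and $t_0>0$, and put $M=\mu(r_0)t_0$. Let $D$ be a smooth
bounded connected domain with $\lambda_1(D)=1$. There are a nonincreasing
right-continuous function $\rho:[0,t_0)\to[r_0,\infty)$ and a Borel function
$\Gamma(t,w)$, defined for $0<t<t_0$ and $w>t^2$, with the following
properties.
\begin{enumerate}
\item[(i)] For each $(t,w)$ there is a connected open set $U\subset D$ such
that $y=\varrho(U)-\rho(t)$ lies in $[0,\beta]$ and
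\[
 \Gamma(t,w)\ge2\beta\rho(t)+y^2-\A(U).
\]
\item[(ii)] Let $0<w_1<w_c$. Let $\tau:[w_1,w_c]\to[0,t_0]$ be continuous,
nondecreasing and onto, with $0<\tau<t_0$ on $(w_1,w_c)$ and $M\tau(w)\le w$.
Put $W(t)=\min\tau^{-1}(t)$. Then
\[
 w_1\A(D)\ge r_0^2(w_c-Mt_0)+\int_0^{t_0}4\rho(t)\sqrt{W(t)-t^2}\,dt
 +\int_{w_1}^{w_c}\Gamma(\tau(w),w)\,dw .
\]
\end{enumerate}
\end{proposition}

In the proof we use the coarea formula together with a consequence of Crofton's
formula: the boundary of a bounded connected open set $U$ has length at least
$2\pi\varrho(U)$.

\subsection{Flattening the secondary peaks}

Let $u$ be the positive ground state, extended by zero. It is a Lipschitz
function. Consider the levels $t$ at which $\{u>t\}$ has a component with
$\A\ge r_0^2$. Their supremum is positive, since $\A(D)\ge j_{0,1}^2$.
Normalize $u$ so that this supremum is $t_0$.

Only finitely many such components occur at each level. By K\"onig's lemma we
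can choose a nested family of them, $C_t$ for $0\le t<t_0$. Their closures have
a common point $x_0$, and $C_t$ is the component of $\{u>t\}$ containing $x_0$.
In particular $C_t=\bigcup_{t'>t}C_{t'}$. Define
\[
 \rho(t)=\varrho(C_t),\qquad v(x)=\sup\{t<t_0:x\in C_t\},
\]
with $v=0$ outside $D$. Then $\rho$ is nonincreasing and right-continuous, and
$\rho\ge r_0$ by the isoperimetric inequality. Also $v\le u$, $\{v>t\}=C_t$ and
$\A(\{v=t_0\})\ge r_0^2$. If $L$ is the Lipschitz constant of $u$ and
$x\in C_t$, then $u>t-L|x-x'|$ on the segment $[x,x']$. Hence $v$ is
$L$-Lipschitz.

Suppose that $u(x)>v(x)=t$, and let $S$ be the component of $\{u>t\}$
containing $x$. It lies in $C_{t'}$ for all $t'<t$, and it is disjoint from
$C_t$ if $t<t_0$. Thus $v=t$ on $S$. We call these sets caps. They are disjoint
open sets with union $\{u>v\}$. Testing $-\Delta u=u$ with $(u-t)\mathbf 1_S$
gives
\begin{equation}\label{eq:cap}
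 \int_S(|\nabla u|^2-u^2)=-t\int_Su\ge-Mt\,|S|,
\end{equation}
provided that the mean of $u$ over $S$ is at most $M$.

Since $t_0<M$, it is enough to check this bound on each component $S'$ of
$\{u>t_0\}$. The choice of $t_0$ gives $\A(S')=r^2\le r_0^2$. With $z=u-t_0$,
the equation yields
\[
 -t_0\int_{S'}z=\int_{S'}(|\nabla z|^2-z^2-2t_0z).
\]
By Schwarz symmetrization, the right side is at least the minimum of the same
functional on the disk of radius $r$ with zero boundary values. As $r<j_{0,1}$,
this minimum is attained at $z_*=t_0(J_0(|x|)/J_0(r)-1)$ and equals
$-t_0\int z_*$. So the mean of $u$ over $S'$ is at most $\mu(r)t_0\le M$. This
proves \eqref{eq:cap}.

\subsection{The energy inequality}

Define
\[
 \Gamma(t,w)=\frac1\pi\int_{D\setminus C_t}
 \Big(\frac{|\nabla v|}{\sqrt{w-v^2}}-1\Big)_+dx-\A(C_t).
\]
Let $\tau$ be as in (ii). Then $W(v)\ge Mv>v^2$ in $D$, so we may put
$\varphi=\sqrt{W(v)-v^2}$. Integration in $w$ gives
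\[
 \int_{W(v)}^\infty\Big(\frac{|\nabla v|}{\sqrt{w-v^2}}-1\Big)_+dw
 =(|\nabla v|-\varphi)_+^2 .
\]
Consequently
\begin{equation}\label{eq:point}
 |\nabla v|^2-v^2\ge2\varphi|\nabla v|-W(v)
 +\int_{W(v)}^{w_c}\Big(\frac{|\nabla v|}{\sqrt{w-v^2}}-1\Big)_+dw .
\end{equation}

Almost everywhere outside the caps, the left side equals $|\nabla u|^2-u^2$. On
a cap, the right side equals $-W(v)\le-Mv$, so by \eqref{eq:cap} its integral
is at most $\int_S(|\nabla u|^2-u^2)$. The set $\{v=t_0\}$ is a union of caps
up to a null set, and there we gain $W(t_0)-Mt_0=w_c-Mt_0$ per unit area. Since
$\int_D(|\nabla u|^2-u^2)=0$, the integral over $D$ of the right side of
\eqref{eq:point} is at most $-\pi r_0^2(w_c-Mt_0)$.

By the coarea formula,
$\int_D\varphi|\nabla v|\ge2\pi\int_0^{t_0}\rho(t)\sqrt{W(t)-t^2}\,dt$. For
$w_1<w<w_c$ we have $\{W(v)>w\}=C_{\tau(w)}$. By Fubini's theorem, the other
two terms therefore integrate to
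$-w_1|D|+\pi\int_{w_1}^{w_c}\Gamma(\tau(w),w)\,dw$. This proves (ii).

\subsection{A front issuing from a level set}

We prove (i) with a front of the kind introduced in \cite{Zh}. Because the
superlevel sets of $v$ are connected, a single front suffices. Put
$b=\arcsin(\min(v,t)/\sqrt w)$ and
\[
 \psi(x)=\sup_\gamma\ \min_{0\le s\le\ell}\,[\,b(\gamma(s))-s\,].
\]
Here $\gamma:[0,\ell]\to\mathbb R^2$ runs over the unit-speed paths from $x$ to
a point of $C_t$. Then $\psi\le b$, $\psi=\beta$ on $C_t$, and
$\psi\le\beta-\operatorname{dist}(\cdot,C_t)$. Prefixing a segment to a path
shows that
\[
 \psi(x')\ge\min\Big\{\psi(x),\min_{[x',x]}b\Big\}-|x-x'| .
\]
Hence $\psi$ is Lipschitz, and it is locally $1$-Lipschitz on the open set
$\{\psi<b\}$. Thus $|\nabla\psi|\le1+(|\nabla b|-1)_+$ almost everywhere.

If the minimum along $\gamma$ is $a$, then $\psi(\gamma(s))\ge a+s$. It follows
that $U_a=\{\psi>a\}$ is a connected open set between $C_t$ and $D$ for
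$0\le a<\beta$. It also follows that every point of $U=U_0$ lies within
distance $a$ of $U_a$. Therefore $y=\varrho(U)-\rho(t)$ belongs to $[0,\beta]$,
and $\varrho(U_a)\ge\rho(t)+(y-a)_+$. By the coarea formula,
\[
 2\beta\rho(t)+y^2\le2\int_0^\beta\varrho(U_a)\,da
 \le\frac1\pi\int_{U\setminus C_t}|\nabla\psi|\le\A(U)+\Gamma(t,w).
\]
This completes the proof of Proposition~\ref{th:level}.\qed

\section{A calibration in two variables}\label{sec:cal}

Put $w_1=0.22$ and $w_0=1.11$. From now on the price is tied to
$w\in[w_1,w_0]$ by $q=w_0-w$, so that $\kappa$ and $H_*$ in \eqref{eq:def} are
functions of $w$. Let
\[
 \Pi(\beta)=\int_0^\beta\cos^2s\,ds,\qquad
 g(\beta)=4\int_0^\beta s\cos^2s\,ds=\beta^2+\beta\sin2\beta-\sin^2\beta .
\]
Define a reference angle $\beta_*(w)$ by
\[
 \Pi(\beta_*)=\Pi_*(w):=0.5785\,(w-w_1).
\]
With $Y_*=w\Pi_*$, we have
\begin{equation}\label{eq:ref}
 2Y_*'=2.314\,(1-q)=\kappa H_*,\qquad \Pi_*\le0.515\,\kappa .
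\end{equation}
The inequality holds because $(0.89-q)(1+e_6q)\le0.89(1-q)$. Set
\[
 \beta_0=\beta_*(w_0),\qquad r_0=2.314-\beta_0,\qquad
 t_0=\sqrt{w_0}\sin\beta_0,\qquad M=\mu(r_0)t_0 .
\]
The Taylor series of the sine, $J_0$ and $J_1$ give
\begin{equation}\label{eq:num}
 0.57382<\beta_0<0.57384,\quad 0.32709<t_0^2<0.32712,\quad
 1.7781<\mu(r_0)<1.7782 .
\end{equation}
In particular $1.74016<r_0<1.74018$, $0.5815<Mt_0<0.58169$ and $M^2<1.0344$.

We work in the region
\[
 \mathcal T=\{(t,w):w_1<w\le w_0,\ 0\le t\le\min(w/M,t_0)\}.
\]
There $\sin^2\beta\le t_0/M<9/16$. The ratios $\Pi(\beta)/\beta$ and
$\Pi(\beta)/\sin\beta$ are decreasing. Evaluating them at $\sin\beta=3/4$ gives
\begin{equation}\label{eq:range}
 \beta<0.8481,\qquad \beta\le1.3\,\Pi(\beta),\qquad
 \Pi(\beta)\ge0.896\sin\beta\qquad\text{in }\mathcal T.
\end{equation}
On $\mathcal T$ define
\[
 \xi=\frac{\Pi(\beta)}{\Pi_*}-1,\qquad H=H_*+1.6\,\xi,\qquad R=H-\beta,\qquad
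 V=Y_*(4H_*\xi+3.2\,\xi^2)-w\,g(\beta).
\]
Finally, put
\[
 d(w)=4.628\,e_6w-\tan\beta_*,\qquad
 E(w)=\kappa H_*^2-\sin^2\beta_*-1.29\,\Pi_*d^2 .
\]

\begin{proposition}\label{th:cal}
The following statements hold in $\mathcal T$.
\begin{enumerate}
\item[(i)] $R_t>0$, $R_w<0$, $R(0,w)<r_0=R(t_0,w_0)$, and
$2\beta\le\kappa(H-0.15)$.
\item[(ii)] $V_t=4R\sqrt{w-t^2}$, and
\begin{align}
 -V_w&\ge E+\kappa H^2-2\beta H+\beta^2+0.57\,q\kappa\xi^2,\label{eq:a}\\
 -V_w&\ge E+16.5-2\beta R\qquad\text{if }t=w/M,\label{eq:b}\\
 -V_w&\ge E+r_0^2\qquad\text{if }t=t_0.\label{eq:c}
\end{align}
\item[(iii)] $V(t_0,w_0)+r_0^2(w_0-Mt_0)+\int_{w_1}^{w_0}E\,dw>3.628$.
\end{enumerate}
\end{proposition}

\subsection{Monotonicity and derivatives}

Write $R=H_*-1.6+1.6\,\Pi(\beta)/\Pi_*-\beta$. Its derivative in $\beta$ is
positive, since $1.6\cos^2\beta>0.7>\Pi_*$. As $w$ increases, $H_*$ decreases,
$\Pi_*$ increases, and $\beta$ does not increase. This gives the signs in (i).
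Also $R(0,w)=H_*-1.6<1$, and $\xi=0$ at $(t_0,w_0)$. By \eqref{eq:ref} and
\eqref{eq:range},
\[
 2\beta\le1.34\,\kappa(1+\xi)\le\kappa(H-0.15).
\]
This proves (i).

The function $Y=w\Pi(\beta)=\int_0^t\sqrt{w-s^2}\,ds$ has $Y_w=\beta/2$.
Moreover $(wg)_t=4\beta\sqrt{w-t^2}$ and $(wg)_w=\beta^2-\sin^2\beta$. Since
\[
 V=4H_*(Y-Y_*)+3.2\,(Y-Y_*)^2/Y_*-wg,
\]
we obtain the formula for $V_t$. Using \eqref{eq:ref}, we also find that
$I:=2\beta H-\beta^2-V_w$ satisfies
\begin{align}
 I&=\kappa H_*(2H+1.6\,\xi^2)+9.256\,e_6Y_*\xi-\sin^2\beta\label{eq:I1}\\
  &=\kappa H^2+\kappa H_*^2+1.6\,\kappa(H_*-1.6)\xi^2
    +9.256\,e_6Y_*\xi-\sin^2\beta.\label{eq:I2}
\end{align}

\subsection{The interior inequality}

As a function of $\Pi$, the quantity $\sin^2\beta$ has first derivative
$2\tan\beta$ and second derivative $2\sec^4\beta$. Let $\Lambda(w)$ be the
largest value of $\sec^4\beta$ on the slice of $\mathcal T$ at $w$. The angle
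$\beta_*$ occurs on this slice. Indeed, for $w\ge Mt_0$ we have
$\beta_*\le\beta_0\le\beta(t_0,w)$. For $w\le Mt_0$ we have $\Pi_*<0.21$,
whereas \eqref{eq:range} gives
\begin{equation}\label{eq:edge}
 \Pi(\beta)^2\ge0.776\,w>0.17\qquad\text{when }t=w/M .
\end{equation}
Taylor's formula therefore yields
\[
 \sin^2\beta\le\sin^2\beta_*+2\Pi_*\xi\tan\beta_*+\Lambda\Pi_*^2\xi^2 .
\]

We claim that $\Lambda\Pi_*\le1.1$. For $w\le Mt_0$, use $\Lambda\le(16/7)^2$
and $\Pi_*<0.21$. For $w\ge Mt_0$,
\[
 \Lambda\Pi_*=0.5785\,\frac{(w-w_1)w^2}{(w-t_0^2)^2}.
\]
Since $w_1<t_0^2$, this is a positive combination of integer powers of
$w-t_0^2$, hence convex. Its value at $w_0$ is less than $1.04$, and the claim
follows.

Thus $\Lambda\Pi_*^2\le0.567\kappa$. Also $1.6(H_*-1.6)\ge1.1424+0.38q$, and
$1.1424+0.38q-0.567-0.57q>0.4$ for $q\le0.89$. From \eqref{eq:I2} we get
\[
 I-\kappa H^2-0.57\,q\kappa\xi^2
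 \ge\kappa H_*^2-\sin^2\beta_*+2\Pi_*d\,\xi+0.4\,\kappa\xi^2\ge E .
\]
The last step uses $\Pi_*/(0.4\kappa)<1.29$. This proves \eqref{eq:a}.

\subsection{The two boundary inequalities}

Let $t=w/M$. Then $w<0.582$, and $\xi>0$ by \eqref{eq:edge}. We have
$2H+1.6\,\xi^2\ge H_*+1.6(1+\xi)^2$ and $\kappa H_*=2.314(w-0.11)$. Hence
\eqref{eq:I1} and \eqref{eq:edge} give
\[
 I-E+\sin^2\beta\ge1.6\,\kappa H_*\frac{\Pi(\beta)^2}{\Pi_*^2}
 \ge8.58\,\frac{w(w-0.11)}{(w-0.22)^2}>17.9,
\]
because the last fraction decreases in $w$. Since $\beta^2+\sin^2\beta<1.3$, we
obtain $I\ge E+16.5+\beta^2$. This is \eqref{eq:b}.

Now let $t=t_0$, so that $Mt_0\le w\le w_0$. By \eqref{eq:a}, it suffices to
show that $\kappa H^2-2\beta H+\beta^2\ge r_0^2$. Here
$\beta_0\le\beta<0.8481$, so
$-\partial_w\Pi(\beta)=\sin2\beta/(4w)>0.2$. Hence
$\Pi(\beta)-\Pi_*\ge0.778q$. By \eqref{eq:ref}, $\kappa\xi\ge1.5q$, and so
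$\kappa H\ge2.314$. Convexity of $\beta(t_0,w)$ in $w$ gives
$\beta\le\beta_0+0.52q$, and thus $2.314-2\beta\ge1.16(1-q)$. Therefore
\begin{align*}
 \kappa H^2-2\beta H+\beta^2
 &\ge(2.314-\beta)^2+\Big(\frac1\kappa-1\Big)\,2.314\,(2.314-2\beta)\\
 &\ge r_0^2-1.82\,q+2.6\,q .
\end{align*}
This proves \eqref{eq:c}.

\subsection{The value of the calibration}

Put $z=w-w_1$. Since $\tan\beta_*\ge\Pi_*$, we have $d\le0.105-0.1z$. The
function $d$ is concave, because $\tan\beta$ is convex in $\Pi$. It is positive
at $w_1$, and also at $w=0.81$, where $\beta_*<0.36$. Moreover $d(w_0)>-0.12$.
Hence $d\ge-0.4(w-0.81)_+$, and
\[
 \int_{w_1}^{w_0}\Pi_*d^2\,dw
 \le0.5785\int_0^{0.89}z(0.105-0.1z)^2\,dz+0.515\cdot0.16\cdot0.009<0.00133 .
\]
The remaining terms have closed forms. By \eqref{eq:num},
\begin{align*}
 \int_{w_1}^{w_0}\kappa H_*^2\,dw
   &=2.314^2\int_0^{0.89}(1-q)(1+e_6q)\,dq>2.7334,\\
 \int_{w_1}^{w_0}\sin^2\beta_*\,dw
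   &=\frac{4\beta_0-\sin4\beta_0}{32\cdot0.5785}<0.0836,\\
 -V(t_0,w_0)&=w_0\,g(\beta_0)<0.6192,\\
 r_0^2(w_0-Mt_0)&>1.5997 .
\end{align*}
The expression in (iii) therefore exceeds
$2.7334-0.0836-0.0018-0.6192+1.5997=3.6285$. This completes the proof of
Proposition~\ref{th:cal}.\qed

\section{The inequality for one cell}

\begin{proposition}\label{th:cell}
Let $D$ be a smooth bounded connected domain with $\lambda_1(D)=1$. For every
$\sigma>0$,
\[
 0.22\,\A(D)+\int_0^{0.89}F_D(q,\sigma H_*)\,dq\ge3.628\,\sigma(2-\sigma).
\]
\end{proposition}

\begin{proof}
Since $F_D\ge0$, we may assume that $\sigma\le2$ and $\A(D)\le16.5$. Write
$F(w)=F_D(q,\sigma H_*)$ and $\Psi=\Psi_{q,\sigma H_*}$. Take $\rho$ and
$\Gamma$ from Proposition~\ref{th:level}, with the constants $r_0,t_0,M$ of
Section~\ref{sec:cal}.

\emph{Choice of the curve.} For $w_1<w\le w_0$ put
\[
 \tau(w)=\sup\{0\le t<\min(w/M,t_0):R(t,w)<\rho(t)\}.
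\]
By Proposition~\ref{th:cal}(i), $\tau$ is positive and nondecreasing, and
$\tau(w_0)=t_0$. Moreover
\begin{equation}\label{eq:cross}
 R(\tau,w)\le\rho(\tau-),\qquad\text{and}\qquad
 \rho(\tau)\le R(\tau,w)\ \text{ if }\tau<\min(w/M,t_0).
\end{equation}
Let $w<w'$ and $\tau(w)<\tau(w')$. Either $\tau(w)=w/M$, or \eqref{eq:cross}
gives $R(\tau(w'),w')\le R(\tau(w),w)$. Since $R_t>0$, it follows that $\tau$
is locally Lipschitz.

The bound $R(\tau,w)\le\rho(0)$ shows that $\xi$ is bounded along the curve.
Hence $\tau(w)\to0$ and $V(\tau(w),w)\to0$ as $w\downarrow w_1$. Put
$\tau(w_1)=0$, and let $w_c$ be the first point at which $\tau=t_0$.

We apply Proposition~\ref{th:level}(ii). By \eqref{eq:cross},
$\rho(t)\ge R(t,W(t))$ for almost every $t$. Therefore
\[
 \int_0^{t_0}4\rho(t)\sqrt{W(t)-t^2}\,dt\ge\int_{w_1}^{w_c}V_t\,\tau'\,dw
 =V(t_0,w_c)-\int_{w_1}^{w_c}V_w\,dw,
\]
where the last two integrands are evaluated at $(\tau(w),w)$. Integrating
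\eqref{eq:c} from $w_c$ to $w_0$, we arrive at
\begin{equation}\label{eq:sum}
 w_1\A(D)\ge V(t_0,w_0)+r_0^2(w_0-Mt_0)+\int_{w_c}^{w_0}E\,dw
 +\int_{w_1}^{w_c}(\Gamma-V_w)\,dw .
\end{equation}
We shall show that, for almost every $w\in(w_1,w_c)$,
\begin{equation}\label{eq:goal}
 \Gamma-V_w+F\ge E-3.78\,q\kappa H_*^2(\sigma-1)^2 .
\end{equation}

\emph{The case $\tau(w)=w/M$.} Except for countably many such $w$, the function
$\rho$ is continuous at $\tau(w)$, so $\rho(\tau)\ge R$.
Proposition~\ref{th:level}(i) gives $\Gamma\ge2\beta R-16.5$, and
\eqref{eq:goal} follows from \eqref{eq:b}.

\emph{The case $\tau(w)<w/M$.} Take $U$ and $y$ from
Proposition~\ref{th:level}(i), and put $r=\varrho(U)$. By \eqref{eq:cross},
$r_0\le r\le H$. The definition of $F$ gives
\[
 \Gamma+F\ge2\beta(r-y)+y^2-\Psi(r)\ge2\beta r-\beta^2-\Psi(r).
\]
Since $0.42\,q\sigma H_*<1.89$ and $r>1.74$, Proposition~\ref{th:cal}(i) yields
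\[
 \Psi(H)-\Psi(r)\ge\kappa(H+r-1.89)(H-r)\ge2\beta(H-r).
\]
Thus $\Gamma+F\ge2\beta H-\beta^2-\Psi(H)$. Finally, the inequality
$(a-b)^2\le\frac{18}{17}a^2+18b^2$ gives
\begin{align*}
 \Psi(H)&=\kappa H^2+0.21\,q\kappa\big(1.6\,\xi-(\sigma-1)H_*\big)^2\\
 &\le\kappa H^2+0.57\,q\kappa\xi^2+3.78\,q\kappa H_*^2(\sigma-1)^2 .
\end{align*}
Now \eqref{eq:goal} follows from \eqref{eq:a}.

Insert \eqref{eq:goal} into \eqref{eq:sum}. By Proposition~\ref{th:cal}(iii)
and \eqref{eq:int},
\[
 w_1\A(D)+\int_{w_1}^{w_0}F\,dw\ge3.628-3.43\,(\sigma-1)^2
 \ge3.628\,\sigma(2-\sigma).\qedhere
\]
\end{proof}

\section{Applications}

\subsection{General domains}

\begin{corollary}\label{th:asym}
Let $\Omega$ be a nonempty bounded open set with $|\partial\Omega|=0$, and let
$-1/2\le p\le\infty$. Let $L_{N,p}$ be the infimum of $\mathcal M_p$ over
families of $N$ pairwise disjoint nonempty open subsets of $\Omega$. Then
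\[
 18.5\le\liminf_{N\to\infty}\frac{|\Omega|L_{N,p}}N
 \le\limsup_{N\to\infty}\frac{|\Omega|L_{N,p}}N\le c_6 .
\]
\end{corollary}

\begin{proof}
Enclose $\Omega$ in a square. Remove finitely many closed grid squares disjoint
from $\overline\Omega$, so that the remaining area is less than
$|\Omega|+\varepsilon$. Apply Theorem~\ref{th:main}, let $N\to\infty$, and then
let $\varepsilon\to0$. For the upper bound, note that for large $N$ a regular
hexagonal tiling with cell area $(1-\varepsilon)|\Omega|/N$ has at least $N$
cells inside $\Omega$.
\end{proof}

The numerical bound $c_6<18.591$ follows from \cite[(1.7)]{Zh}.

\subsection{Periodic partitions}

\begin{corollary}
Suppose that the translates of nonempty open sets $D_1,\dots,D_N$ by a lattice
of covolume $A$ are pairwise disjoint. Then $A\,\mathcal M_p\ge18.5\,N$ for
$p\ge-1/2$.
\end{corollary}

\begin{proof}
By approximation we may assume that the cells are bounded. Their translates by
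an $L\times L$ block of lattice vectors lie in a parallelogram of area
$L^2A+O(L)$. Apply Theorem~\ref{th:main} and let $L\to\infty$.
\end{proof}

\subsection{The spread of the eigenvalues}

Partitions that do as well as the honeycomb have nearly equal eigenvalues on
average.

\begin{corollary}
Let $D_1,\dots,D_N$ be disjoint cells in a convex polygon $Q$ with at most six
sides, and suppose that $|Q|\mathcal M_1\le18.591\,N$. Put
$\sigma_i=(\lambda_1(D_i)/\mathcal M_1)^{1/2}$. Then
\[
 \frac1N\sum_i(\sigma_i-1)^2\Big(1+\frac2{\sigma_i}\Big)<0.005 .
\]
\end{corollary}

\begin{proof}
The summand equals $\sigma_i^2+2/\sigma_i-3$. The mean of $\sigma_i^2$ is one.
By Theorem~\ref{th:main} with $p=-1/2$, the mean of $1/\sigma_i$ is at most
$(18.591/18.5)^{1/2}<1.0025$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{th:main} does not extend to $p=-1$. Finitely many disjoint disks
of different sizes can cover an arbitrarily large fraction of $Q$. For such
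families, $|Q|\mathcal M_{-1}/N$ approaches $\pi j_{0,1}^2$.

Our estimate closes more than three quarters of the gap between the disk and the
hexagon. It treats the slope of the ground state as constant along each level
curve, whereas on the hexagon the slope varies and vanishes at the corners. A
proof of $C_{\rm CL}=c_6$ along these lines must account for this variation.
Zhang does so for cells with a common eigenvalue \cite{Zh}. For the sum, one
would need a sharp inequality for one cell that loses only a quadratic amount
when the charge for sides is varied, as the non-sharp
Proposition~\ref{th:cell} does.

\end{document}
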